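\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\BS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\UT}{UT}

\begin{document}

\title[Values of quantum invariants at roots of unity]
{The values of the Jones polynomial and of the $\SO(3)$ quantum invariants at roots of unity of odd order}
\author{Claude}
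\date{Autonomous unpublished manuscript}


\begin{abstract}
For odd $N$, we determine which elements of $\BZ[t]/(t^N-1)$ are Jones polynomials of knots, and which are Witten-Reshetikhin-Turaev invariants of integral homology spheres. The known congruences turn out to be the only restrictions. At a root of unity of prime order $p\geq 5$ we also find all colored Jones functions of knots and, up to phase, all invariants of closed $3$-manifolds. The operators of homology cylinders in Integral TQFT are shown to be characterized by a congruence modulo a power of $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Alexander polynomials of knots were characterized by Seifert in the 1930's. The corresponding realization problem for the Jones polynomial, and for the quantum invariants of homology spheres, is a long-standing one; see the problem list \cite{Oh}. At a root of unity these invariants are cyclotomic integers which satisfy certain congruences \cite{J,Mu,Ha2}. Apart from the few small orders at which the invariants are classical, it has to our knowledge not been determined which cyclotomic integers occur. The available results in this direction are approximate. Density theorems for quantum representations control the values in the complex topology \cite{FLW,Wo}, and surjectivity theorems give information modulo primes \cite{MRe,DGS}. Neither kind of result produces a prescribed value. In this paper we solve the realization problem at all roots of unity of odd order, and for any finite set of them simultaneously.

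Our starting point is the work of Gilmer and Masbaum \cite{GM2}, who computed the image of the group algebra of the mapping class group in Integral $\SO(3)$-TQFT. Their idea is that every skein element of a solid torus is a linear combination of twisting operations, and that surgery moves the remaining problem into a handlebody, where one can exhibit elementary matrices with exactly known coefficients. We use their result to prove Corollary~\ref{cyl}, but a realization problem does not allow linear combinations: addition itself has to be performed by a topological operation. What makes this possible is that, at a root of unity of odd order, a two-strand cabling can be undone by a further cabling. The twist and its conjugate by this cabling are triangular in a common basis. Their commutator is therefore unipotent, and its powers perform the additions.

\section{Statement of the main results}\label{sec.results}

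All manifolds are compact and oriented. Let $N$ be an odd positive integer, and put
$$R_N=\BZ[t]/(t^N-1)~.$$
An element of $R_N$ is determined by its values at the $N$-th roots of unity. Jones \cite{J} showed that the polynomial $V_K$ of a knot $K$ is congruent to $1$ modulo $(1-t)(1-t^3)$. Our first result is a converse.

\begin{thm}\label{thmA}
The images in $R_N$ of the Jones polynomials of knots in $S^3$ are exactly the elements of
$$1+(1-t)(1-t^3)R_N~.$$
Each of them is attained by an iterated torus knot.
\end{thm}

For an integral homology sphere $M$ and a root of unity $\zeta$ of odd order, let $\tau_\zeta(M)$ be the Witten-Reshetikhin-Turaev $\SO(3)$-invariant, normalized by $\tau_\zeta(S^3)=1$. It equals $1$ if $\zeta^3=1$. By Habiro's theorem \cite{Ha2}, there is an element $\tau_{(N)}(M)\in R_N$ whose value at every $N$-th root of unity $\zeta$ is $\tau_\zeta(M)$.

\begin{thm}\label{thmB}
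The invariants $\tau_{(N)}(M)$ of integral homology spheres are exactly the elements of
$$1+(1-t^3)R_N~.$$
Each of them is attained by a connected sum of graph manifolds.
\end{thm}

Theorems~\ref{thmA} and~\ref{thmB} are proved in \S\ref{sec.AB}. For a single root of unity they give the following.

\begin{cor}\label{zeros}
Let $\zeta$ have odd order $r$. The numbers $V_K(\zeta)$ form the set $1+(1-\zeta)(1-\zeta^3)\BZ[\zeta]$, and the numbers $\tau_\zeta(M)$ form the set $1+(1-\zeta^3)\BZ[\zeta]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\zeta$ is a zero of the Jones polynomial of some knot;
\item[(ii)] $\tau_\zeta(M)=0$ for some integral homology sphere $M$;
\item[(iii)] $r$ is not of the form $p^k$ or $3p^k$ with $p$ prime and $k\geq 0$.
\end{enumerate}
\end{cor}

Next we consider all colors at once. Let $J_K(n)$ be the colored Jones polynomial for the $n$-dimensional representation, normalized to be $1$ on the unknot, so that $J_K(2)=V_K$. Habiro \cite{Ha2} proved that
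\begin{equation}\label{cyc}
J_K(n)=\sum_{k\geq 0}a_k(K)\prod_{j=1}^{k}(t^n+t^{-n}-t^j-t^{-j})~,
\end{equation}
where $a_0(K)=1$ and the $a_k(K)\in\BZ[t^{\pm1}]$ do not depend on $n$. At a root of unity of order $2d+1$, the colors of the $\SO(3)$-theory are $n=1,\dots,d$, and these involve $a_1(K),\dots,a_{d-1}(K)$.

\begin{thm}\label{thmC}
Let the order $2d+1\geq5$ of $\zeta$ be an odd prime power. For any $c_1,\dots,c_{d-1}\in\BZ[\zeta]$ there is a knot $K\subset S^3$ such that $a_k(K)$ takes the value $c_k$ at $t=\zeta$ for $1\leq k\leq d-1$.
\end{thm}

\begin{conv}
When a root of unity $\zeta$ has been fixed, we write $\BO=\BZ[\zeta]$ and $h=1-\zeta$. In the remaining three statements, $\zeta$ has prime order $p=2d+1\geq 5$.
\end{conv}

We denote by $(V_p,Z)$ the $\SO(3)$-TQFT of \cite{BHMV2}. As in \cite{GM2}, three-manifolds carry integer weights, and a change of weight multiplies $Z$ by a root of unity. Let $I_p(M)$ be the invariant of a closed connected $3$-manifold, normalized by $I_p(S^3)=1$. Up to a root of unity, it lies in $\BO$ \cite{Mu,MRo}.

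\begin{cor}\label{closed}
An element of $\BO$ is, up to a root of unity, the invariant $I_p(M)$ of a closed connected $3$-manifold if and only if it is either prime to $h$ or divisible by $h^{(p-3)/2}$.
\end{cor}

Theorem~\ref{thmC} and Corollary~\ref{closed} are proved in \S\ref{sec.C}. Our last theorem, proved in \S\ref{sec.D}, concerns manifolds with arbitrary boundary. A {\em homology cylinder} over a closed connected surface $\Si$ is a cobordism from $\Si$ to itself whose two boundary inclusions induce the same isomorphism in integral homology. We write $|L|$ for the number of components of a link $L$.

\begin{thm}\label{thmD}
There is a constant $C$, depending only on $p$, with the following property. Let $L_1,\dots,L_s$ be framed links in a connected $3$-manifold $W$, and let $c_i\in p^{C+|L_i|}\BO$. Then
$$Z(W)+\sum_i c_i\,Z(W,L_i)=Z(W')$$
for a manifold $W'$ which contains no link. One obtains $W'$ from $W$ by inserting a homology cylinder along the boundary of an embedded handlebody.
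\end{thm}

Let $\BS(\Si)$ be the Integral TQFT lattice over $\BO$, as in \cite{GM1,GM2}. We call an endomorphism of $\BS(\Si)$ {\em realized} if it is $Z(W)$ for a homology cylinder $W$ with some weight.

\begin{cor}\label{cyl}
There is an integer $m$, depending on $p$ and $\Si$, such that an endomorphism of $\BS(\Si)$ is realized as soon as it is congruent modulo $p^m$ to a realized one. In particular, every endomorphism congruent to the identity modulo $p^m$ is realized, and the realized automorphisms form a congruence subgroup of $\GL(\BS(\Si))$.
\end{cor}

\begin{rems}
(1) Mroczkowski \cite{Mr} studied which roots of unity are zeros of Jones polynomials. He constructed infinitely many, of even order, and excluded certain other orders. Corollary~\ref{zeros} settles the question for all odd orders. The first orders which occur are $35$, $45$ and $55$.

(2) In Theorems~\ref{thmA} and~\ref{thmB} and in Corollary~\ref{closed}, the new part is the existence statement. The divisibility by powers of $h$ in Corollary~\ref{closed} goes back to Cochran and Melvin \cite{CM}.

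(3) Corollary~\ref{cyl} has no analog for mapping cylinders, whose operators preserve a Hermitian form. For these, a finite index statement holds for the linear span, by the main theorem of \cite{GM2}. That theorem is an ingredient of our proof.
\end{rems}

\section{Proof of Corollaries~\ref{zeros} and~\ref{cyl}}

\begin{proof}[Proof of Corollary~\ref{zeros} assuming Theorems~\ref{thmA} and~\ref{thmB}]
Take $N=r$ and evaluate at $\zeta$ to get the two sets of values. Since $1-\zeta$ divides $1-\zeta^3$, either set contains $0$ exactly when $1-\zeta^3$ is a unit. This happens when the order of $\zeta^3$ has at least two prime factors, which is condition (iii).
\end{proof}

Put $\cE=\End_\BO(\BS(\Si))$. The following consequence of \cite[Theorem~2.4 and Lemmas~6.2, 6.3]{GM2} is what we need from that paper for the second corollary.

\begin{prop}[Gilmer and Masbaum]\label{GM}
Let $W$ be a connected cobordism from $\Si$ to itself. If $p\equiv 1\pmod 4$, assume that its weight has the correct parity, as is the case when $Z(W)$ is a non-zero element of $\cE$. Then the operators $Z(W,L)$ of framed links $L\subset W$ lie in $\cE$ and span $\cE[1/p]$ over $\BO[1/p]$.
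\end{prop}

\begin{proof}[Proof of Corollary~\ref{cyl} assuming Theorem~\ref{thmD}]
Applying Proposition~\ref{GM} to $\Si\times I$, we find $m_1$ such that
\begin{equation}\label{collar}
p^{m_1}\cE\subset\sum_L p^{|L|}\BO\, Z(\Si\times I,L)~.
\end{equation}
Put $m=C+2m_1$. Let $W$ be a homology cylinder with $Z(W)\in\cE$, and let $\mathfrak c\subset\BO$ be the ideal generated by the matrix entries of $Z(W)$. Inserting $W$ into a Heegaard splitting of $S^3$ gives a homology sphere. Its invariant is prime to $h$, and it is a combination of these entries with algebraic integer coefficients. Hence $\mathfrak c$ is prime to $h$, and in particular $Z(W)\neq0$.

By Theorem~\ref{thmD}, all elements of $Z(W)+\mathcal M$ are realized, where
$$\mathcal M=\sum_{L\subset W}p^{C+|L|}\BO\, Z(W,L)~.$$
Using links in the two boundary collars and (\ref{collar}), we see that $\mathcal M$ contains $p^m\cE Z(W)\cE=p^m\mathfrak c\,\cE$. By Proposition~\ref{GM} it also contains $p^k\cE$ for some $k$. As $\mathfrak c$ is prime to $p$, it contains $p^m\cE$. This proves the first assertion. The realized automorphisms are now the full preimage of a submonoid of a finite group, and such a submonoid is a subgroup.
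\end{proof}

\section{Skein-theoretic description of cabling and splicing}\label{sec.skein}

Write $z=x+x^{-1}$, and for $n\in\BZ$ let
$$e_n=\frac{x^{n+1}-x^{-n-1}}{x-x^{-1}}\in\BZ[z]~.$$
Put $q=t^{1/2}$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. For a framed knot $K\subset S^3$ and a polynomial $f$ in $z$, let $\la K,f\ra$ be the invariant of $K$ colored by $f$. It is linear in $f$, and $\la K,e_n\ra\in\BZ[t^{\pm1/4}]$. If $K$ has framing zero, then $\la K,e_{n-1}\ra=[n]J_K(n)$. In particular the zero-framed unknot gives $f(q+q^{-1})$. These are the Kauffman brackets at $A=-t^{1/4}$, with the sign of $z$ reversed. Replacing $t$ by $t^{-1}$ amounts to taking mirror images and affects none of our statements.

Define linear operators $\theta$ and $\psi^a$ on polynomials by
$$\theta e_n=t^{n(n+2)/4}e_n~,\qquad (\psi^af)(x+x^{-1})=f(x^a+x^{-a})~.$$
Let $w(K)$ be the framing number of $K$, and let $K[j]$ be $K$ with its framing increased by $j$. Then
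\begin{equation}\label{twist}
\la K[j],f\ra=\la K,\theta^jf\ra~.
\end{equation}

For coprime $a\geq1$ and $b$, let $K_{a,b}$ be the curve on the boundary of a tubular neighborhood of $K$ which is homologous there to $a$ framing curves plus $b$ meridians. We give it the framing of this torus, so that $w(K_{a,b})=a^2w(K)+ab$. The cabling formula of Rosso and Jones \cite{RJ} and Morton \cite{Mo} reads
\begin{equation}\label{RJ}
\la K_{a,b},e_n\ra=\sum_{k=-n,\,-n+2,\,\dots,\,n}t^{bk(ak+2)/4}\la K,e_{ak}\ra\qquad(n\geq0)~.
\end{equation}

\begin{conv}
From now on $t^N=1$ with $N$ odd, unless otherwise stated, and $t^{1/4}$ means the unique power of $t$ whose fourth power is $t$. Thus $\theta^N=1$, and framings matter only modulo $N$.
\end{conv}

For $a$ prime to $N$, put $K^{(a)}=K_{a,N}$. All powers of $t$ in (\ref{RJ}) are then equal to $1$. Since $\sum_k e_{ak}=\psi^ae_n$, we get
\begin{equation}\label{adams}
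\la K^{(a)},f\ra=\la K,\psi^af\ra\ \text{ in }R_N~,\qquad w(K^{(a)})\equiv a^2w(K)\pmod N~.
\end{equation}

Now specialize $t$ to a root of unity $\zeta$ of order $r=2d+1\geq3$. It is a basic fact \cite{BHMV1,BHMV2} that the invariants then depend only on the classes of the colors in
$$B=\BO[z]/(e_d+e_{d-1})~.$$
The polynomial $e_d+e_{d-1}=x^{-d}+x^{-d+1}+\dots+x^d$ is monic in $z$, and its roots are the $d$ distinct numbers $z_n=q^n+q^{-n}$, $1\leq n\leq d$. Its constant term is $\pm1$, so $z$ is invertible in $B$ and $[2]=z_1$ is a unit of $\BO$. In $B$ one has $e_{r-2-n}=-e_n$. Thus both $e_0,e_1,\dots,e_{d-1}$ and $e_0,e_2,\dots,e_{2d-2}$ are bases. For $a$ prime to $r$, the operator $\psi^a$ induces an automorphism of $B$ which depends only on $a$ modulo $r$, as one sees by evaluating at the $z_n$.

\begin{lem}\label{undo}
Let $a=(N+1)/2$. Then $\la K,\psi^a\psi^2f\ra=\la K,f\ra$ in $R_N$ for all $K$ and $f$.
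\end{lem}

\begin{proof}
It is enough to check this at each $N$-th root of unity $\zeta$. If $\zeta\neq1$, then $\psi^a\psi^2=\psi^{N+1}$ is the identity of $B$. If $\zeta=1$, both sides equal $f(2)$.
\end{proof}

We turn to surgery. Encircling a strand colored $e_{n-1}$ with a meridian colored $f$ multiplies the invariant by $f(z_n)$. Surgery on a framed curve corresponds to coloring it by $\cD^{-1}\Omega$, where
$$\Omega=\sum_{n=1}^d[n]e_{n-1}~,\qquad \cD^2=\sum_{n=1}^d[n]^2=\frac{-r}{(q-q^{-1})^2}~.$$
If $M$ is given by surgery on a link in $S^3$ whose linking matrix is diagonal with entries $\pm1$, then $\tau_\zeta(M)$ is obtained by coloring all components by $\Omega$ and dividing, for each component, by the value of the $\Omega$-colored unknot with the same framing. In particular, if $K$ has framing zero, then $(-1)$-surgery on $K$ has invariant $\la K,\omega_+\ra$. Here $\omega_+$ is the twist element, characterized by
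\begin{equation}\label{omega}
\omega_+(z_n)=t^{(n^2-1)/4}~.
\end{equation}

To {\em splice} a knot $K\subset S^3$ into a manifold $W$ along a framed knot $\gamma$, one replaces a tubular neighborhood of $\gamma$ by the exterior of $K$. The longitude of $K$ is glued to the meridian of $\gamma$, and the meridian of $K$ to the framing curve of $\gamma$. This does not change homology.

\begin{lem}\label{splice}
Let $f_K\in B\otimes\BQ$ be defined by $f_K(z_n)=J_K(n)$ for $1\leq n\leq d$. With a suitable weight, splicing $K$ along $\gamma$ has the same effect on the invariants as coloring $\gamma$ by $f_K$. If $\gamma$ is a zero-framed knot in $S^3$, the resulting homology sphere $M$ has $\tau_\zeta(M)=\la\gamma,f_K\ra$.
\end{lem}

\begin{proof}
By changing crossings, we obtain $K$ from an unknot $U$ by $\pm1$-surgeries on a trivial link $\Lambda$ whose components have linking number zero with $U$. View $\Lambda$ as a link in the solid torus complementary to $U$. Colored by $\Omega$ and normalized as above, it defines an element $f\in B\otimes\BQ$. The surgery formula for $K$ colored $e_{n-1}$ gives $[n]J_K(n)=[n]f(z_n)$, so $f=f_K$. Splicing is surgery on the copy of $\Lambda$ in a tubular neighborhood of $\gamma$, which proves the first claim. If $\gamma\subset S^3$ has framing zero, this copy has the same linking matrix as $\Lambda$, which proves the second.
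\end{proof}

\section{Proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{sec.AB}

We may assume $N\geq3$. Let $a=(N+1)/2$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Only existence has to be shown. Let $\mathcal X\subset R_N$ be the set of all $\la K,z\ra$, where $K$ is a framed iterated torus knot with $w(K)\equiv 0\pmod N$. For such a knot, $\la K,z\ra=[2]V_K$. We allow the unknot, so $[2]\in\mathcal X$.

Given such a $K$ and an integer $j$, form
$$K'=\bigl(K^{(a)}[j]\bigr)^{(2)}[-4j]~.$$
Then $w(K')\equiv0\pmod N$. By (\ref{twist}) and (\ref{adams}),
$$\la K',z\ra=\la K,\psi^a\theta^j\psi^2\theta^{-4j}z\ra~.$$
We have $\theta^{-4j}z=t^{-3j}z$ and $\psi^2z=e_2-1$, whence
$$\theta^j\psi^2z=t^{2j}e_2-1=t^{2j}\psi^2z+t^{2j}-1~.$$
By Lemma~\ref{undo}, it follows that $\mathcal X$ is stable under the affine map
$$\phi_j(u)=t^{-j}u+t^{-j}-t^{-3j}~.$$
The composite $\phi_{-1}\phi_1$ is the translation by
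$$\epsilon=(1-t^{-2})(1-t^3)=-t^{-3/2}\,[2]\,(1-t)(1-t^3)~.$$

The element $1+t+\dots+t^{N-1}$ annihilates every multiple of $1-t$. This has two consequences. First, $\phi_1^N$ is the identity, so $\phi_1^k(\phi_{-1}\phi_1)\phi_1^{N-k}$ is the translation by $t^{-k}\epsilon$. Second, the $N$ elements $t^k\epsilon$ have sum zero, so the additive monoid they generate is the whole ideal $\epsilon R_N$. Therefore
$$\mathcal X\supset[2]+\epsilon R_N=[2]\bigl(1+(1-t)(1-t^3)R_N\bigr)~.$$
Since $[2]$ vanishes at no $N$-th root of unity, it is not a zero divisor, and we may cancel it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The element $\tau_{(3N)}(M)$ takes the value $1$ at the cube roots of unity, and it reduces to $\tau_{(N)}(M)$. Hence $\tau_{(N)}(M)\in1+(1-t^3)R_N$.

For the converse, let $T$ be the $(2,N)$ torus knot. Applying (\ref{adams}) to the unknot gives $\la T,f\ra=f(q^2+q^{-2})$. At any $N$-th root of unity $\zeta\neq 1$ we therefore have
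$$J_T(n)=\frac{[2n]}{[2][n]}=\frac{z_n}{[2]}~,\qquad\text{that is,}\qquad f_T=\frac{z}{[2]}~.$$
Let $M_K$ be the result of splicing $T$ along a zero-framed knot $K\subset S^3$, and let $P$ be the Seifert homology sphere given by $(-1)$-surgery on $T$. Lemma~\ref{splice} and (\ref{omega}) show that
$$\tau_{(N)}(M_K)=V_K~,\qquad \tau_{(N)}(P)=t^{3/4}~,$$
both equalities being trivial at $\zeta=1$.

Now let $y=1+(1-t^3)g$ with $g\in\BZ[t]$, and put $n=g(1)$. Since $t^{3n}\equiv1-n(1-t^3)$ modulo $(1-t^3)^2$, we have $t^{3n}y\equiv 1$ modulo $(1-t)(1-t^3)$. By Theorem~\ref{thmA}, $t^{3n}y=V_K$ in $R_N$ for an iterated torus knot $K$. Choose $k\geq0$ with $k\equiv-4n\pmod N$. The connected sum of the graph manifold $M_K$ with $k$ copies of $P$ has invariant $y$.
\end{proof}

\section{A group of triangular matrices}\label{sec.tri}

The affine maps of the last section come from $2\times2$ blocks of larger triangular matrices, which we now study. In this section and the next, $t=\zeta$ has order $r=2d+1\geq5$, a power of the odd prime $p$, and we take $N=r$. A difference of two distinct powers of $\zeta$ is then a unit of $\BO[1/p]$.

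We write endomorphisms of $B$ as matrices in the basis $b_n=e_{2n}$, $0\leq n\leq d-1$, and we let $E_{ij}$ be the matrix unit sending $b_j$ to $b_i$. Let $\UT$ be the group of upper unitriangular matrices over $\BO$. Denote multiplication by $z$ again by $z$, and put
$$\eta=z^{-1}\theta z~,\qquad G=\la\theta,\eta\ra~,\qquad \cU=[G,G]~.$$
The lower central series of $\cU$ is written $\cU=\gamma_1\cU\supset\gamma_2\cU\supset\cdots$.

\begin{prop}\label{tri}
There is a constant $C$ such that
\begin{enumerate}
\item[(a)] $\cU$ contains every element of $\UT$ which is congruent to $1$ modulo $p^C$;
\item[(b)] $\gamma_{d-1}\cU$ contains $1+cE_{0,d-1}$ for all $c\in p^C\BO$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b_n'=z^{-1}e_{2n+1}$. From $ze_{2n}=e_{2n+1}+e_{2n-1}$ we get $b_n=b_n'+b_{n-1}'$, where $b'_{-1}=0$. Also
\begin{equation}\label{eigen}
\theta b_n=t^{n(n+1)}b_n~,\qquad \eta b_n'=t^{n(n+2)+3/4}\,b_n'~.
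\end{equation}
Thus $\theta$ and $\eta$ are upper triangular, and $\cU\subset\UT$. For $1\leq n\leq d-1$, their blocks in rows and columns $n-1,n$ are scalar multiples of
$$\begin{pmatrix}1&0\\0&\lambda_n\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&1-\mu_n\\0&\mu_n\end{pmatrix},\qquad\text{where }\lambda_n=t^{2n},\ \mu_n=t^{2n+1}~.$$

Let $s:\UT\to\BO^{d-1}$ be the homomorphism recording the entries just above the diagonal. The $n$-th coordinate of $s(\theta\eta\theta^{-1}\eta^{-1})$ is
$$(1-\lambda_n)(1-\mu_n)/\lambda_n\mu_n~.$$
This is a unit of $\BO[1/p]$, because $0<2n<2n+1<r$. Conjugation by $\theta$ and by $\eta$ multiplies the $n$-th coordinate by $\lambda_n^{-1}$ and by $\mu_n^{-1}$, respectively. Since $\mu_n/\lambda_n=t$ for all $n$, the group $s(\cU)$ is an $\BO$-module. Since the $\lambda_n$ are distinct, their Vandermonde determinant is a unit of $\BO[1/p]$. It follows that $s(\cU)\supset p^{C_0}\BO^{d-1}$ for some $C_0$.

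Let $\UT^k\subset\UT$ consist of the matrices whose $(i,j)$ entries vanish for $0<j-i<k$. On the quotients $\UT^k/\UT^{k+1}\cong\BO^{d-k}$, the group commutator induces the bracket of matrices, and
$$[cE_{i,i+k},\,c'E_{i+k,i+k+1}]=cc'E_{i,i+k+1}~.$$
By induction, the image of $\gamma_k\cU$ in $\UT^k/\UT^{k+1}$ contains $p^{kC_0}\BO^{d-k}$. The case $k=d-1$ gives (b).

It also follows that the index of $\cU$ in $\UT$ is a power $p^l$. Every subgroup of a nilpotent group is subnormal, so $\cU$ contains all $p^l$-th powers. For $1+Y\in\UT$, the binomial series for $(1+Y)^{1/p^l}$ has at most $d$ terms, and its coefficients lie in $\BZ[1/p]$. Its sum therefore lies in $\UT$ once $Y$ is divisible by a sufficiently high power of $p$. This gives (a).
\end{proof}

\section{Proof of Theorem~\ref{thmC} and Corollary~\ref{closed}}\label{sec.C}

We first show that an error divisible by a high power of $p$ can be corrected exactly. It will then be enough to solve the problem modulo that power.

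\subs<em></em>ection{Exact corrections.}

\begin{lem}\label{open}
Let $K$ be a zero-framed knot, and let $\ell:B\to p^C\BO$ be an $\BO$-linear map with $\ell(1)=0$. Then there is a zero-framed iterated cable $K'$ of $K$ with $\la K',f\ra=\la K,f\ra+\ell(f)$ for all $f\in B$.
\end{lem}

\begin{proof}
Let $a=(r+1)/2$ and $\eta_0=\psi^2\theta^4\psi^a$. Since $\psi^2e_n=b_n'$ and $\psi^a$ is inverse to $\psi^2$, formula (\ref{eigen}) shows that $\eta=t^{3/4}\eta_0$. Hence every element of $\cU$ is a word in $\theta^{\pm1}$ and $\eta_0^{\pm1}$ with both exponent sums zero. The operations
$$K\mapsto K[\pm1]\qquad\text{and}\qquad K\mapsto\bigl(K^{(2)}[\pm4]\bigr)^{(a)}$$
compose the linear form $\la K,\cdot\,\ra$ with $\theta^{\pm1}$ and $\eta_0^{\pm1}$, respectively. Each changes $w(K)$ by $\pm1$ modulo $r$. So for every $g\in\cU$ there is an iterated cable $K'$, which we may take to be zero-framed, with $\la K',f\ra=\la K,gf\ra$. By Proposition~\ref{tri}(a), we can choose $g$ to be the map $f\mapsto f+\ell(f)b_0$. As $\la K,b_0\ra=1$, the lemma follows.
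\end{proof}

\subsection{Approximate solutions.}

In the next proof $t$ is at first an indeterminate. We use two standard facts about finite type invariants; see \cite{Ha1} and \cite{CDM}.

First, the coefficient of $\hbar^m$ in $J_K(n)|_{t=e^\hbar}$ is a finite type invariant of degree at most $m$. Its weight system is the $\mathfrak{sl}_2$ weight system of the $n$-dimensional representation, divided by $n$.

Second, let $D$ be a Jacobi diagram of degree $m\geq2$ on a circle, which remains connected when the circle is removed. By the clasper calculus of Goussarov and Habiro, there is a knot $K_D$ with the following properties. It agrees with the unknot on all invariants of degree less than $m$. On an invariant of degree $m$, it differs from the unknot by the weight of $D$, up to a sign which does not depend on the invariant.

\begin{lem}\label{dense}
Let $c_0=1$ and $c_1,\dots,c_{d-1}\in\BO$. There is a knot $K$ such that, at $t=\zeta$,
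$$J_K(n)\equiv\sum_{k=0}^{d-1}c_k\prod_{j=1}^k(t^n+t^{-n}-t^j-t^{-j})\pmod{p^C}\qquad(1\leq n\leq d)~.$$
\end{lem}

\begin{proof}
Let $\cP=\BZ[[u,\sigma]]$, with $u$ of degree $1$ and $\sigma$ of degree $2$. Substitute
$$u=t-1~,\qquad\sigma=t^n+t^{-n}-t-t^{-1}$$
in (\ref{cyc}). Each factor in the products has order at least $2$, and the first factor is $\sigma$. So $K$ determines an element $F_K\in1+\sigma\cP$. An element of $\cP$ is determined by its specializations for $n=1,2,\dots$, so $F_{K\#K'}=F_KF_{K'}$. If $t=e^\hbar$, then to leading order $u=\hbar$ and $\sigma=(n^2-1)\hbar^2$. Thus the lowest homogeneous part of $F_K-1$ can be read off from the first non-zero term of $J_K(n)-1$ in $\hbar$.

For $k\geq1$ and $j\geq0$, let $D$ be the wheel with $2k$ legs attached to the circle, with $j$ bubbles inserted in one edge. Its degree is $2k+j$. The weight of the wheel is a central element of $U(\mathfrak{sl}_2)$ with symbol $X\mapsto\pm\operatorname{tr}\bigl((\operatorname{ad}X)^{2k}\bigr)$. Each bubble contributes $\pm4$, the ratio of the Killing form to the trace form. So the weight of $D$ is a polynomial in $n^2$ of degree $k$, whose leading coefficient is a power of $2$ up to sign. It follows that
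\begin{equation}\label{lead}
F_{K_D}=1\pm2^{l}\sigma^ku^j+\sum_{i=1}^{k-1}m_i\,\sigma^iu^{j+2k-2i}+(\text{terms of higher degree})
\end{equation}
for some $l\geq 0$ and some integers $m_i$.

Fix $M$, and consider the image of $1+\sigma\cP$ modulo $p^M$ and modulo terms of degree at least $M$. This is a finite group, and the $F_K$ form a submonoid, hence a subgroup. Since $2$ is invertible modulo $p^M$, the elements (\ref{lead}) generate each graded piece of the filtration by degree. So the subgroup is the whole group.

Lift the $c_k$ to $\BZ[t]$. The right hand side of the desired congruence then defines an element of $1+\sigma\cP$, and we can choose $K$ so that $F_K$ has the same image in the finite group. Setting $t=\zeta$ sends $u$ into $h\BO$ and $\sigma$ into $h^2\BO$. The congruence therefore holds modulo $h^M$, and we take $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
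Take $K$ from Lemma~\ref{dense}, and note that both sides there equal $1$ for $n=1$. Since $e_0,\dots,e_{d-1}$ is a basis of $B$, Lemma~\ref{open} gives a knot $K'$ for which the $d$ congruences are equalities. At $t=\zeta$, the equations (\ref{cyc}) with $1\leq n\leq d$ form a triangular system with non-zero diagonal entries. Hence $a_k(K')=c_k$ for $k\leq d-1$.
\end{proof}

The form of the theorem which we use below is the following. It can be compared with \cite[Proposition~4.4]{GM2}: a single splice now takes the place of a linear combination of twists.

\begin{cor}\label{colors}
Every $f\in B$ with $f(z_1)=1$ is equal to $f_K$ for some knot $K$.
\end{cor}

\begin{proof}
With $a=(r+1)/2$, we have $f(z_n)=(\psi^af)(t^n+t^{-n})$. Expand a representative of $\psi^af$ in the monic polynomials $\prod_{j=1}^k(z-t^j-t^{-j})$. The coefficients $c_k$ lie in $\BO$, and $c_0=f(z_1)=1$. The terms with $k\geq d$ vanish for $n\leq d$. Now apply Theorem~\ref{thmC}.
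\end{proof}

\subsection{Proof of Corollary~\ref{closed}.}

Here $r=p$. Up to a root of unity, $\cD$ is $h^{d-1}$ times a unit of $\BO$.

We recall why the condition is necessary. If $H_1(M;\BZ/p)=0$, then $I_p(M)$ is prime to $h$, by Murakami's theorem \cite{Mu}. Otherwise, the linking matrix of a surgery presentation of $M$ is singular modulo $p$. It is then congruent modulo $p$ to a singular symmetric integer matrix. We can pass to this matrix by changing framings by $\pm p$ and by inserting $\pm p$ full twists between pairs of strands. These moves preserve $I_p$ up to a root of unity; compare \cite{La}. So we may assume that $b_1(M)>0$. Cutting $M$ along a connected non-separating surface gives a connected cobordism $W$, and $I_p(M)$ is $\cD\operatorname{tr}Z(W)$ up to a root of unity. The trace is an algebraic integer, because $Z(W)$ preserves a lattice \cite{GM1}. Thus $h^{d-1}$ divides $I_p(M)$.

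Conversely, let $y\in\BO$ be prime to $h$, say $y\equiv k\pmod h$ with $0<k<p$. If $kk'\equiv1\pmod p$, the lens space $L(k',1)$ has invariant $[k]$ up to a root of unity, by the usual Gauss sum computation. The number $[k]$ is a unit congruent to $k$ modulo $h$. By Corollary~\ref{zeros}, $y/[k]$ is the invariant of a homology sphere, and we take the connected sum.

Finally, let $y\in\BO$ be arbitrary. By Corollary~\ref{colors} there is a knot $K$ with $f_K=y+(1-y)z/[2]$. Since $\sum_{n=1}^d[n]^2z_n=\sum_{n=1}^d[n][2n]=0$, zero-surgery on $K$ has invariant
$$\cD^{-1}\sum_{n=1}^d[n]^2f_K(z_n)=\cD\,y~.$$
This gives all multiples of $h^{d-1}$ and completes the proof. \qed

\section{Proof of Theorem~\ref{thmD}}\label{sec.D}

We continue with $r=p$, and we take $C$ from Proposition~\ref{tri}. The proof has two steps. First we realize one family of elementary operators by homology cylinders. Then we move these operators around by homeomorphisms of a handlebody.

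Let $H$ be a handlebody with boundary $\Si$. Let $\alpha\subset\Si$ bound a non-separating disk in $H$, and let $\beta\subset\Si$ be a simple closed curve meeting $\alpha$ once. We use three operators on $V_p(\Si)$:
\begin{itemize}
\item the Dehn twist $\Theta$ about $\alpha$, with sign and weight chosen so that it acts by $\theta$ on the color passing through the disk;
\item the spectral projection $\Pi$ of $\Theta$ for the eigenvalue $1$, which is the projection onto the color zero;
\item the operator $Z_\beta$ of the curve $\beta\times\frac12\subset\Si\times I$ colored by $z$.
\end{itemize}
The last one is invertible, since $z$ is invertible in $B$. Put $X=Z_\beta\Pi$. As $Z_\beta$ changes the color zero into the color one, we have $X=(1-\Pi)X\Pi$.

\begin{lem}\label{elem}
For every $c\in p^C\BO$, the operator $1+cX$ is the operator of a homology cylinder over $\Si$.
\end{lem}

\begin{proof}
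Cutting off a one-holed torus neighborhood of $\alpha\cup\beta$ gives a decomposition
$$V_p(\Si)=\bigoplus_{k=0}^{d-1}T_k\otimes T_k'~,$$
where $T_k$ is the module of the torus with one point colored $2k$. The three operators act on the factors $T_k$ only. We recall the description of $T_k$ from \cite{BHMV2,GM1}. It has rank $d-k$. It is spanned by the lollipop graphs $g_n$ with stick color $2k$ and loop color $n$, where $k\leq n\leq p-2-k$. The elements $g_n$ and $g_{p-2-n}$ are proportional, and the $g_n$ with $n$ of a fixed parity form a basis. Each $g_n$ is an eigenvector of $\Theta$. The element $Z_\beta g_n$ is a combination of $g_{n-1}$ and $g_{n+1}$, where terms out of range are zero.

Put $\Theta'=Z_\beta\Theta Z_\beta^{-1}$. For $0\leq i<d-k$, the operator $Z_\beta$ maps the span of $g_k,g_{k+2},\dots,g_{k+2i}$ into the span of $g_{k+1},g_{k+3},\dots,g_{k+2i+1}$. Over the field of fractions this map is onto, because $Z_\beta$ is invertible. Both subspaces are stable under $\Theta$, so the second is stable under $\Theta'$ as well. Thus $\Theta$ and $\Theta'$ are simultaneously triangular on each $T_k$.

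On $T_0$, which is $B$ with coefficients extended, they act by $\theta$ and $z\theta z^{-1}$. The matrix of $z$ is symmetric in the basis $e_0,\dots,e_{d-1}$, hence also in the basis $b_0,\dots,b_{d-1}$, which is a signed permutation of it. So these two operators are the transposes of $\theta$ and $\eta$. Let $F$ be the free group on two letters. By Proposition~\ref{tri}(b), there is a word $v\in\gamma_{d-1}[F,F]$ such that $v(\Theta,\Theta')$ acts on $T_0$ by $1-cE_{d-1,0}$. Since $b_{d-1}=e_{p-3}=-z$, this is $1+cX$.

For $k>0$, the group $[F,F]$ acts on $T_k$ by unitriangular matrices of size at most $d-1$. Hence $v$ acts trivially there. Also $\Pi$ vanishes on $T_k$. Therefore $v(\Theta,\Theta')=1+cX$ on all of $V_p(\Si)$.

It remains to realize this word. Apply Corollary~\ref{colors} to the elements $z/[2]$ and $[2]z^{-1}$ of $B$. By Lemma~\ref{splice}, both $Z_\beta/[2]$ and its inverse are operators of homology cylinders, obtained from $\Si\times I$ by splicing along $\beta$. So $\Theta^{\pm1}$ and $\Theta'^{\pm1}$ are operators of homology cobordisms which act on $H_1(\Si)$ as the twist about $\alpha$ or its inverse. The exponent sums of $v$ are zero, so the corresponding composite is a homology cylinder.
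\end{proof}

For the second step, let $\mathcal A$ be the set of operators $Y$ on $V_p(\Si)$ such that $Y=(1-\Pi)Y\Pi$ and $1+Y$ is the operator of a homology cylinder. The product of two such $Y$ is zero, so $\mathcal A$ is closed under addition. It is also closed under conjugation by mapping classes preserving $\alpha$. By Lemma~\ref{elem}, it contains $p^C\BO X$.

Now let $W$ and $L_1,\dots,L_s$ be as in the theorem. After an isotopy the links are disjoint; let $\beta_1,\dots,\beta_m$ be all their components. Let $\beta_0$ be a zero-framed unknot in a small ball away from them. Join a tubular neighborhood of each $\beta_j$, $j\geq 1$, to one of $\beta_0$ by a solid tube. The result is a handlebody $H\subset W$. Let $\alpha$ and $\beta$ be the meridian and the framing curve of $\beta_0$, and let $s_j\subset\partial H$ be the meridian of the $j$-th tube. Write $\emptyset=Z(H)$ for the empty skein. Then $X\emptyset$ is represented by the knot $\beta_0$.

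Fix $L=L_i$, and let $J$ be the set of indices of its components. Form the band sum, along the tubes, of $\beta$ with the framing curves of the $\beta_j$ for $j\in J$. This gives a simple closed curve $\beta_J\subset\partial H$ which meets $\alpha$ once and meets $s_j$ twice for each $j\in J$. Sliding one foot of the handle dual to $\alpha$ gives a homeomorphism $\varphi$ of $H$ which preserves $\alpha$ and sends $\beta$ to $\beta_J$. With suitable weights, homeomorphisms of $H$ act on $V_p(\partial H)$ by moving skeins, and in particular they fix $\emptyset$. Thus $\varphi X\varphi^{-1}\emptyset=\beta_J$.

Let $\Theta_j$ be the Dehn twist about $s_j$, and put
$$Y_L=\sum_{\rho}\rho\,\varphi X\varphi^{-1}\rho^{-1}~,$$
where $\rho$ runs through the products $\prod_{j\in J}\Theta_j^{k_j}$ with $0\leq k_j<p$. Then $p^C\BO Y_L\subset\mathcal A$, and
$$Y_L\emptyset=\prod_{j\in J}\bigl(1+\Theta_j+\dots+\Theta_j^{p-1}\bigr)\beta_J~.$$
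The two strands of $\beta_J$ in the $j$-th tube fuse to the colors $0$ and $2$, on which $\Theta_j$ acts by $1$ and $t^{2}$. So the $j$-th factor is $p$ times the projection onto the color $0$. This projection cuts the band and multiplies by $\pm[2]^{-1}$. Hence $Y_L\emptyset$ is $p^{|L|}$ times a unit of $\BO$ times the link $\beta_0\cup L$. In $W$, the unknot $\beta_0$ contributes one more unit. Thus the map $V_p(\partial H)\to V_p(\partial W)$ defined by the complement of $H$ sends $\emptyset$ to $Z(W)$, and it sends $Y_{L_i}\emptyset$ to
$$u_i\,p^{|L_i|}Z(W,L_i)\qquad\text{with }u_i\in\BO^\times~.$$

By the hypothesis on the $c_i$, the operator
$$Y=\sum_ic_i\,u_i^{-1}p^{-|L_i|}\,Y_{L_i}$$
belongs to $\mathcal A$. Insert a homology cylinder with operator $1+Y$ along $\partial H$. With the weight given by gluing, the resulting manifold $W'$ satisfies
$$Z(W')=Z(W)+\sum_ic_iZ(W,L_i)~.$$
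This completes the proof of Theorem~\ref{thmD}. \qed

\section{Further Comments}

In the proof of Theorem~\ref{thmA}, each cable $K_{a,N}$ may be replaced by $K_{a,b}$, where $b$ is any multiple of $N$ prime to $a$. If these numbers increase rapidly enough, the resulting knot is the link of an irreducible plane curve singularity. So the values of the Jones polynomial at finitely many roots of unity of odd order can never show that a knot is not of this kind.

Our results do not characterize Jones polynomials as Laurent polynomials, since the knots we construct depend on $N$. Nor do they cover even orders. There $\psi^2$ is no longer invertible, and the answer must be different, because $V_K(i)=\pm1$ for every knot \cite{J}. It would be interesting to know whether the classical restrictions at orders $1,2,3,4$ and $6$ are the only ones on $V_K$ modulo $t^N-1$ for even $N$. We have also not found the best exponent $m$ in Corollary~\ref{cyl}, nor the finite list of classes modulo $p^m$ which are realized.

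\end{document}
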